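\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}_{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Martingale Proof of Gumbel Fluctuations in the Discrete Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short and self-contained proof of Belius' theorem
that the cover times of large subsets of the discrete cylinder, measured
in local time, have Gumbel fluctuations. The probability that the walk
avoids a few given vertices is found by applying optional stopping to an
explicit function, and the theorem then follows by inclusion-exclusion.
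No random interlacements, couplings or quasi-stationary distributions
are needed.
\end{abstract}

\section*{0 Introduction}

In this article we give a short proof of a theorem of Belius
\cite{BelCyl} on the time that simple random walk needs to cover a large
finite subset of the discrete cylinder. The theorem says that this time,
read on a suitable clock, has the Gumbel fluctuations familiar from the
coupon collector problem. Limits of this kind were first found for graphs
with a great deal of symmetry (see \cite{DS,Mat}). After the cylinder they
were obtained for the torus in dimension at least three \cite{BelTor}, for
vertex-transitive graphs of bounded degree under a condition on the
diameter \cite{BHT} (see also \cite{Pra}), and for random regular graphs
\cite{HK}. These later theorems concern finite graphs, and as far as we
know the original proof has remained the only one for the cylinder.

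Let us describe the setting. Fix $d\ge2$, and let $\T=(\Z/N\Z)^{d}$ and
$E_{N}=\T\times\Z$. Under $P$ the process $(X_{n})_{n\ge0}$ is discrete
time simple random walk in $E_{N}$, with $X_{0}$ uniform on the zero level
$\T\times\{0\}$. Entrance times, cover times and the local time of the
zero level are given by
\begin{gather*}
H_{A}=\inf\{n\ge0:X_{n}\in A\},\qquad C_{F}=\max_{x\in F}H_{\{x\}},\\
L_{n}=|\{0\le i\le n:X_{i}\in\T\times\{0\}\}|.
\end{gather*}
For $v\in\Z^{d+1}$ let $g(v)$ be the expected number of visits to $0$ of
simple random walk in $\Z^{d+1}$ started at $v$. We prove the following,
which is Theorem 0.1 of \cite{BelCyl}.

\begin{thm}[Gumbel limit]\label{thm:main}
$(d\ge2)$ If $F_{N}\subset\T\times[-\frac{N}{2},\frac{N}{2}]$ and
$|F_{N}|\to\infty$, then for every $z\in\R$
\begin{equation}\label{eq:main}
\lim_{N\to\infty}P\Big(\frac{L_{C_{F_{N}}}}{g(0)N^{d}}-\log|F_{N}|\le z\Big)
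=\exp(-e^{-z}).
\end{equation}
\end{thm}

The proof in \cite{BelCyl} builds on \cite{SznDom} to couple the walk, in
several distant boxes at once, with independent copies of the random
interlacements of \cite{SznVac}. It then invokes the Gumbel limit for
interlacements from \cite{BelLev}, and treats small and large sets $F_{N}$
separately. The proofs for finite graphs in \cite{BHT,HK} instead compute
the factorial moments of the number of uncovered vertices. This requires
sharp estimates for the probability of avoiding a set of bounded size,
which come from spectral theory: in \cite{BHT} from a refinement
\cite{BHT2} of the Aldous--Brown theorem \cite{AB}, and in \cite{HK} from
the quasi-stationary distribution of the killed walk, whose killing rate
is then compared with a capacity.

We also compute factorial moments, but obtain the avoidance probabilities
directly. Time is counted in visits to the level $\Lambda=\T\times\{N\}$,
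which is far from $F_{N}$. For each $x\in F_{N}$ we write down a function
$\varphi_{x}$ which is harmonic apart from a unit source at $x$ and a sink
spread \emph{evenly} over $\Lambda$. It is uniformly close to
$g(\cdot-x)$, and hence small on $\Lambda$. For a small set $A$ and weights
$w(x)$, consider
\begin{equation}\label{eq:test}
f=\text{constant}-\sum_{x\in A}w(x)\varphi_{x}.
\end{equation}
Until $A$ is hit, $f(X_{n})$ has no drift outside $\Lambda$, and at each
visit to $\Lambda$ it loses on average an almost fixed fraction of its
value, wherever the visit takes place. Optional stopping therefore gives an
exponential upper bound on the avoidance probability if $f\ge0$ on $A$, and
a lower bound if $f\le0$ on $A$. The excursions of the walk never have to
be made independent, and no eigenvalue or capacity has to be determined.

Several of the ideas have precedents. The moment calculation follows the
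pattern of \cite{BHT,HK}, including the fact that clustered vertices are
negligible because two vertices are harder to avoid than one (the
``cluster gap'' of \cite{HK}; see also Lemma 1.5 of \cite{BelCyl}).
Trading the local time for a count of excursions is done in
\cite{BelCyl,SznDom}. Functions like \eqref{eq:test} are the usual
approximations to the principal eigenfunction of a domain with small holes
(see \cite{WK}), and bounding a decay rate by pointwise inequalities for a
test function is the idea of Barta's inequality \cite{Bar}.

The article has three sections. Section \ref{sec:prelim} collects
elementary bounds on transition probabilities, on $g$ and on the local
time. Section \ref{sec:gumbel} derives Theorem \ref{thm:main} from the
avoidance estimate, Proposition \ref{pro:avoid}, and Section
\ref{sec:avoid} proves that estimate. None of the works cited above is used
in the proofs.

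The letter $c$ stands for a positive constant depending only on $d$, whose
value can differ between occurrences. We write $c(k)$ or $c(k,z)$ when it
also depends on $k$ or $z$. Throughout, $d\ge2$ and $N\ge3$.

\section{Notation and preliminary estimates}\label{sec:prelim}

In this section we set up notation and prove two standard estimates:
Lemma \ref{lem:green} on the Green function, and Lemma \ref{lem:clock},
which compares the time spent in $\Lambda$ with the time spent in the zero
level.

We write $[s]$ for the integer part of $s$, and $|v|$ for the $l_{\infty}$
norm of a vector $v$. For $v\in E_{N}$ both $|v|$ and $g(v)$ are evaluated
at the representative of $v$ in $(-\frac{N}{2},\frac{N}{2}]^{d}\times\Z$.
Thus $|v-v'|$ is the $l_{\infty}$ distance in $E_{N}$. The last coordinate
$v_{d+1}$ is called the height of $v$. We set
\[
B=\T\times[-\tfrac{N}{2},\tfrac{N}{2}],\qquad\Lambda=\T\times\{N\},
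\]
and let $\sigma_{0}<\sigma_{1}<\dots$ list all the times $n$ with
$X_{n}\in\Lambda$. They are almost surely finite, since the height of the
walk is recurrent. For $f:E_{N}\to\R$ let
$\Delta f(v)=\frac{1}{2(d+1)}\sum_{v'\sim v}(f(v')-f(v))$, the sum being
over the neighbours of $v$.

Continuous time is convenient for writing down Green functions. When the
walk in $\Z^{d+1}$ jumps at rate one, its coordinates are independent walks
of rate $\frac{1}{d+1}$. Starting from the origin, let $q_{t}$ be the law
at time $t$ of one coordinate, $p_{t}$ that of the first $d$ coordinates,
and $\bar{p}_{t}$ the projection of $p_{t}$ on $\T$. The characteristic
function of $q_{t}$ is $e^{-t(1-\cos\xi)/(d+1)}$, which is at most
$e^{-ct\xi^{2}}$ for $|\xi|\le\pi$. Fourier inversion on $\Z$ and on $\T$
therefore gives, for all $t>0$,
\begin{equation}\label{eq:heat}
q_{t}(j)\le ct^{-1/2},\qquad
|\bar{p}_{t}(y)-N^{-d}|\le
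N^{-d}\sum_{l\in\Z^{d}\setminus\{0\}}e^{-ct|l|^{2}/N^{2}}\le ct^{-d/2}.
\end{equation}
In the last step the sum is bounded by
$\int_{\R^{d}}e^{-ct|\xi|^{2}/N^{2}}d\xi$, using that $|\xi|\le2|l|$ on the
unit cube centred at $l\ne0$. By Chebyshev's inequality we also have
\begin{equation}\label{eq:cheb}
\sum_{|y|\ge r}p_{t}(y)\le t/r^{2}\quad\text{for }r>0.
\end{equation}

\begin{lem}\label{lem:green}
For $v\in\Z^{d+1}\setminus\{0\}$ we have $g(v)\le g(0)-1$ and
$g(v)\le c|v|^{-1/2}$.
\end{lem}
\begin{proof}
Conditioning on the first step and using symmetry shows that $g=g(0)-1$ at
the neighbours of $0$. A walk from $v$ must be at one of these before it
visits $0$, which gives the first bound. For the second write $v=(y,j)$,
where by symmetry we may assume $|y|=|v|=r$. Then by \eqref{eq:heat} and
\eqref{eq:cheb}
\[
g(v)=\int_{0}^{\infty}p_{t}(y)q_{t}(j)dt
\le c\int_{0}^{r}\frac{t^{1/2}}{r^{2}}dt+c\int_{r}^{\infty}t^{-(d+1)/2}dt
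\le cr^{-1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:clock}
For all integers $m\ge0$ we have $E[(L_{\sigma_{m}}-m)^{2}]\le c(N^{2}+Nm)$.
\end{lem}
\begin{proof}
By the gambler's ruin formula, a walk at either of the heights $0$ and $N$
reaches the other before it is next at its starting height with probability
$p=\frac{1}{2(d+1)N}$. Hence $L_{\sigma_{0}}$ is geometric on
$\{1,2,\dots\}$, with mean $1/p$ and second moment at most $2/p^{2}$. As
the height is itself a Markov chain, the increments
$L_{\sigma_{i}}-L_{\sigma_{i-1}}$, $i\ge1$, are independent of each other
and of $L_{\sigma_{0}}$. Each is zero with probability $1-p$ and otherwise
has the law of $L_{\sigma_{0}}$, so it has mean $1$ and variance at most
$2/p$. Thus $E[(L_{\sigma_{m}}-m)^{2}]\le2/p^{2}+2m/p$.
\end{proof}

\section{The Gumbel limit by inclusion-exclusion}\label{sec:gumbel}

In this section we prove Theorem \ref{thm:main}, given the avoidance
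estimate stated below. We write $F=F_{N}$ and set
\begin{equation}\label{eq:m}
m(z)=[g(0)N^{d}(\log|F|+z)].
\end{equation}
Since $|F|\to\infty$ and $|F|\le N^{d}(N+1)$, for fixed $z$ and large $N$
we have $0\le m(z)\le cN^{d}\log N$. The following is the form the theorem
takes when time is counted in visits to $\Lambda$.

\begin{prop}[Covering by the $m(z)$-th return]\label{pro:gumbel}
For every $z\in\R$ we have $P(C_{F}\le\sigma_{m(z)})\to\exp(-e^{-z})$ as
$N\to\infty$.
\end{prop}

We first check that this suffices.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V_{n}=L_{n}/(g(0)N^{d})-\log|F|$, which is non-decreasing in $n$.
Because $d\ge2$ we have $N^{2}+Nm(z)=o(N^{2d})$, so Lemma \ref{lem:clock}
shows that $V_{\sigma_{m(z)}}\to z$ in probability for each $z$.
Consequently, for $\delta>0$,
\[
P(C_{F}\le\sigma_{m(z-\delta)})-o(1)\le P(V_{C_{F}}\le z)
\le P(C_{F}\le\sigma_{m(z+\delta)})+o(1).
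\]
Applying Proposition \ref{pro:gumbel} and then letting $\delta\downarrow0$
gives \eqref{eq:main}.
\end{proof}

Next we state the avoidance estimate, leaving its proof to Section
\ref{sec:avoid}.

\begin{prop}[Avoiding a few vertices]\label{pro:avoid}
$(k\ge1,N\ge c(k))$ Let $A\subset B$ with $1\le|A|\le k$, let
$w:A\to[\frac{1}{2},1]$, and put
\[
W=\sum_{x\in A}w(x),\quad
\alpha=\min_{v\in A}\sum_{x\in A}w(x)g(v-x),\quad
\beta=\max_{v\in A}\sum_{x\in A}w(x)g(v-x).
\]
Then for every integer $m\ge0$, with $u=m/N^{d}$,
\begin{equation}\label{eq:avoid}
-\frac{uW}{\alpha}-c(k)\frac{1+u}{\sqrt{N}}\le\log P(H_{A}>\sigma_{m})
\le-\frac{uW}{\beta}+c(k)\frac{1+u}{\sqrt{N}}.
\end{equation}
\end{prop}

We will use two choices of weights. For sets whose vertices are far apart,
$w=1$ makes the two bounds agree. For the remaining sets we need only the
upper bound, and we give two nearby vertices a combined weight greater
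than one.

\begin{proof}[Proof of Proposition \ref{pro:gumbel}]
Fix $z$, write $m=m(z)$, and let
\[
\Sigma_{k}=\sum_{A\subset F,\,|A|=k}P(H_{A}>\sigma_{m}),\quad k\ge1,
\qquad\Sigma_{0}=1.
\]
By the Bonferroni inequalities, $P(C_{F}\le\sigma_{m})$ lies between any
two consecutive partial sums of $\sum_{k\ge0}(-1)^{k}\Sigma_{k}$. It is
therefore enough to show that for each fixed $k\ge1$
\begin{equation}\label{eq:moments}
\Sigma_{k}\to e^{-kz}/k!\quad\text{as }N\to\infty.
\end{equation}

Let $R=(\log|F|)^{4}$. By Lemma \ref{lem:green} we have $g(v)\le\eta$ for
$|v|\ge R/2$, where $\eta=c(\log|F|)^{-2}$. The number $u=m/N^{d}$ equals
$g(0)(\log|F|+z)+o(1)$, so both $u\eta$ and $(1+u)/\sqrt{N}$ tend to zero.
Hence \eqref{eq:avoid} gives, uniformly over $A$ and $w$ as in Proposition
\ref{pro:avoid},
\begin{align}
P(H_{A}>\sigma_{m})&\ge(1-o(1))(e^{-z}/|F|)^{W}
&&\text{if }\alpha\ge g(0),\label{eq:lower}\\
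P(H_{A}>\sigma_{m})&\le(1+o(1))(e^{-z}/|F|)^{W}
&&\text{if }\beta\le g(0)+k\eta.\label{eq:upper}
\end{align}

Call a set \emph{separated} if any two of its vertices are at distance
greater than $R$. If $A$ is separated and $|A|=k$, then the choice $w=1$
satisfies both conditions, with $W=k$. At most
$(2R+1)^{d+1}|F|^{k-1}=o(|F|^{k})$ of the $k$-element subsets of $F$ are
not separated, so $(1+o(1))|F|^{k}/k!$ of them are. The separated sets thus
contribute $e^{-kz}/k!+o(1)$ to $\Sigma_{k}$.

Now suppose that $|A|=k$ and $A$ is not separated. Choose a maximal
separated subset $S$ of $A$, and let $j=|S|\in\{1,\dots,k-1\}$. Every vertex
of $A$ is within distance $R$ of $S$, so the number of sets $A$ that lead
to a given $j$ is at most
\begin{equation}\label{eq:count}
|F|^{j}\big(k(2R+1)^{d+1}\big)^{k}.
\end{equation}
Pick $x\in A\setminus S$ and let $y$ be a vertex of $S$ closest to $x$. For
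any other $y'\in S$ we have $R<|y-y'|\le2|x-y'|$. So in $A'=S\cup\{x\}$
every pair other than $\{x,y\}$ is at distance at least $R/2$. Define
weights on $A'$ by
\[
w(x)=w(y)=\frac{g(0)}{2g(0)-1}\in(\tfrac{1}{2},1],\qquad
w=1\text{ on }S\setminus\{y\}.
\]
Since $g(0)+g(x-y)\le2g(0)-1$ by Lemma \ref{lem:green}, these weights have
$\beta\le g(0)+k\eta$. Their sum is $W=j+\kappa$, where
$\kappa=1/(2g(0)-1)>0$. By \eqref{eq:upper},
\[
P(H_{A}>\sigma_{m})\le P(H_{A'}>\sigma_{m})\le c(k,z)|F|^{-j-\kappa}
\]
for large $N$. Multiplying by \eqref{eq:count} and summing over $j$, we see
that the sets which are not separated contribute at most
$c(k,z)(\log|F|)^{4k(d+1)}|F|^{-\kappa}$ to $\Sigma_{k}$. This tends to
zero, and \eqref{eq:moments} follows.
\end{proof}

\section{Avoidance probabilities by optional stopping}\label{sec:avoid}

In this section we prove Proposition \ref{pro:avoid}. The next lemma lists
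the properties of the functions $\varphi_{x}$ in \eqref{eq:test}. We use it
first and construct the functions afterwards.

\begin{lem}\label{lem:phi}
For each $x\in B$ there is a bounded function $\varphi_{x}:E_{N}\to\R$ such
that
\begin{gather}
\Delta\varphi_{x}=N^{-d}1_{\Lambda}-1_{\{x\}},\label{eq:poisson}\\
|\varphi_{x}(v)-g(v-x)|\le cN^{-1/2}\quad\text{for all }v\in E_{N},
\label{eq:close}\\
|\varphi_{x}|\le cN^{-1/2}\text{ on }\Lambda\quad\text{and}\quad
|E\varphi_{x}(X_{0})|\le cN^{-1/2}.\label{eq:small}
\end{gather}
\end{lem}

\begin{proof}[Proof of Proposition \ref{pro:avoid}]
Let $\varphi=\sum_{x\in A}w(x)\varphi_{x}$. By \eqref{eq:close} and
\eqref{eq:small} there is an $\varepsilon=c(k)N^{-1/2}$ for which
\[
\alpha-\varepsilon\le\varphi\le\beta+\varepsilon\text{ on }A,\qquad
|\varphi|\le\varepsilon\text{ on }\Lambda,\qquad
|E\varphi(X_{0})|\le\varepsilon.
\]
Note that $\beta\ge\alpha\ge g(0)/2\ge\frac{1}{2}$ and $W\le k$. We take
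$N$ so large that $\varepsilon\le\frac{1}{8}$ and $N^{d}\ge8k$. For
$b\in\R$ and $s\ge\frac{1}{4}$, to be chosen below, put
\[
f=b-\varphi,\qquad\rho=1-\frac{W}{sN^{d}}\in[\tfrac{1}{2},1),\qquad
M_{n}=\rho^{-\ell_{n}}f(X_{n}),
\]
where $\ell_{n}=|\{0\le i<n:X_{i}\in\Lambda\}|$, so that
$\ell_{\sigma_{m}}=m$. Let $T=H_{A}\wedge\sigma_{m}$. By
\eqref{eq:poisson} we have $\Delta f=-WN^{-d}1_{\Lambda}$ outside $A$.
Since $WN^{-d}=(1-\rho)s$, it follows that on $\{n<T\}$
\begin{equation}\label{eq:drift}
E[M_{n+1}-M_{n}\mid X_{0},\dots,X_{n}]
=\rho^{-\ell_{n}-1}(1-\rho)\,(f(X_{n})-s)\,1_{\Lambda}(X_{n}).
\end{equation}
The process $M_{n\wedge T}$ is bounded and $T$ is almost surely finite, so
optional stopping applies whenever \eqref{eq:drift} has a fixed sign. On
$\{H_{A}>\sigma_{m}\}$ we have $X_{T}\in\Lambda$ and $\ell_{T}=m$, and on
the complement $X_{T}\in A$.

For the upper bound take $b=\beta+\varepsilon$ and $s=\beta+2\varepsilon$.
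Then $f\ge0$ on $A$ and $\beta\le f\le s$ on $\Lambda$. So $M_{n\wedge T}$
is a supermartingale, and
\begin{equation}\label{eq:super}
\beta\rho^{-m}P(H_{A}>\sigma_{m})\le EM_{T}\le Ef(X_{0})
\le\beta+2\varepsilon.
\end{equation}
For the lower bound take $b=\alpha-\varepsilon$ and
$s=\alpha-2\varepsilon$. Then $f\le0$ on $A$ and $s\le f\le\alpha$ on
$\Lambda$. So $M_{n\wedge T}$ is a submartingale, and
\begin{equation}\label{eq:sub}
\alpha\rho^{-m}P(H_{A}>\sigma_{m})\ge EM_{T}\ge Ef(X_{0})
\ge\alpha-2\varepsilon.
\end{equation}
In both cases $|m\log\rho+uW/s|\le c(k)uN^{-d}$, and replacing $s$ by
$\beta$, respectively $\alpha$, changes $uW/s$ by at most
$c(k)u\varepsilon$. Taking logarithms in \eqref{eq:super} and
\eqref{eq:sub} therefore yields \eqref{eq:avoid}.
\end{proof}

Only the construction of $\varphi_{x}$ is left. We first place the sink on
the level of $x$, and then move it to $\Lambda$ by adding a small function
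of the height.

\begin{proof}[Proof of Lemma \ref{lem:phi}]
For $(y,j)\in\T\times\Z$ let
\[
a(y,j)=\int_{0}^{\infty}\psi_{t}(y,j)dt,\quad\text{where }
\psi_{t}(y,j)=(\bar{p}_{t}(y)-N^{-d})q_{t}(j).
\]
By \eqref{eq:heat} we have $|\psi_{t}|\le1\wedge ct^{-(d+1)/2}$, so the
integral converges absolutely and $a$ is bounded. Like $\psi_{t}$, the
function $a$ sums to zero over each level $\T\times\{j\}$. Now $\psi_{t}$
is the difference of the laws at time $t$ of two continuous time walks in
$E_{N}$, one started at $0$ and the other uniformly on the zero level.
Therefore $\partial_{t}\psi_{t}=\Delta\psi_{t}$, and
\begin{equation}\label{eq:lapa}
\Delta a=-\psi_{0}=N^{-d}1_{\T\times\{0\}}-1_{\{0\}}.
\end{equation}

To compare $a$ with $g$, identify $y$ with its representative in
$(-\frac{N}{2},\frac{N}{2}]^{d}$. All other representatives have norm at
least $N/2$, so $0\le\bar{p}_{t}(y)-p_{t}(y)\le4t/N^{2}$ by
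\eqref{eq:cheb}. Using this for $t\le N$, together with \eqref{eq:heat},
we obtain
\begin{equation}\label{eq:ag}
\begin{split}
|a(y,j)-g(y,j)|&\le\int_{0}^{\infty}|\bar{p}_{t}(y)-N^{-d}-p_{t}(y)|\,q_{t}(j)dt\\
&\le\frac{c}{N}\int_{0}^{N}t^{-1/2}dt+c\int_{N}^{\infty}t^{-(d+1)/2}dt
\le cN^{-1/2}.
\end{split}
\end{equation}

We now define
\begin{equation}\label{eq:defphi}
\varphi_{x}(v)=a(v-x)+\frac{d+1}{N^{d}}\big(|v_{d+1}-N|-|v_{d+1}-x_{d+1}|\big).
\end{equation}
For $j\in\Z$, applying $\Delta$ to $v\mapsto|v_{d+1}-j|$ gives
$\frac{1}{d+1}1_{\T\times\{j\}}$. With \eqref{eq:lapa} this proves
\eqref{eq:poisson}. The second term of \eqref{eq:defphi} is at most
$cN^{1-d}\le c/N$ in absolute value, so \eqref{eq:close} follows from
\eqref{eq:ag}. For $v\in\Lambda$ we have $|v-x|\ge N/2$, so
\eqref{eq:close} and Lemma \ref{lem:green} give the first part of
\eqref{eq:small}. The second part holds because $a$ sums to zero over each
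level, so that $Ea(X_{0}-x)=0$.
\end{proof}

Theorem \ref{thm:main} is now proved. We end with an extension and a
comment on the scope of the method.

\begin{rem}
(1) The same proof covers taller slabs. Let $h_{N}\ge N$ be integers and
$F_{N}\subset\T\times[-\frac{h_{N}}{2},\frac{h_{N}}{2}]$, with
$|F_{N}|\to\infty$ and $h_{N}\log|F_{N}|=o(N^{d})$. Place $\Lambda$ at
height $h_{N}$. The bound of Lemma \ref{lem:clock} becomes
$c(h_{N}^{2}+h_{N}m)$, which is $o(N^{2d})$ for $m=m(z)$. The error
$N^{-1/2}$ in Lemma \ref{lem:phi} and Proposition \ref{pro:avoid} becomes
$N^{-1/2}+h_{N}N^{-d}$, which is $o(1/\log|F_{N}|)$. Nothing else changes,
so \eqref{eq:main} still holds.

(2) By \eqref{eq:moments} and the method of moments, the number of vertices
of $F_{N}$ not visited by time $\sigma_{m(z)}$ converges in law to a Poisson
variable of mean $e^{-z}$. On the other hand, our argument only looks at
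boundedly many vertices at a time. It does not recover the coupling with
random interlacements in Theorem 4.1 of \cite{BelCyl}, which describes the
whole trace of the walk in large boxes and has uses beyond cover times.
\qed
\end{rem}

\end{document}
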